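# A Short Proof of the Face-Cover Bound for Planar Mimicking Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mimicking network of an edge-weighted graph $G$ with $k$ terminals is a graph on the same terminals that has the same minimum cut value for every bipartition of the terminals. Krauthgamer and Rika proved that if $G$ is planar and $\gamma$ faces cover its terminals, then some minor of $G$ with $O(\gamma 2^{2\gamma}k^4)$ vertices is a mimicking network.

We give a short, self-contained proof of this theorem by counting dimensions over $\mathbb F_2$. It needs no elementary cutsets, no labeling of paths, and no analysis of where paths meet. It yields the slightly sharper bound $\gamma 4^{\gamma}(k-\gamma+1)^4$, which also implies the known bound $O(k4^k)$ for all planar graphs, and it carries over to graphs on surfaces.

## 1 Introduction

When only a few vertices of a large graph are of interest, one would like to replace the graph by a small one that looks the same from these vertices. This paper concerns replacements that keep minimum cuts exactly.

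A *$k$-terminal network* $G=(V,E,T,c)$ consists of an undirected graph, edge costs $c:E\to\mathbb R_{\ge0}$, and a set $T\subseteq V$ of $k\geq 1$ terminals. For $W\subseteq V$, the *cutset* $\delta(W)$ consists of the edges between $W$ and $V\setminus W$. For a nonempty proper subset $S$ of $T$, let

$$\operatorname{mincut}_G(S):=\min\{c(\delta(W)) : W\cap T=S\}.$$

**Definition 1.1 (Mimicking Network [HKNR98]).** A network $H$ with terminal set $T$ is a *mimicking network* of $G$ if $\operatorname{mincut}_H(S)=\operatorname{mincut}_G(S)$ for all such $S$. Its *size* is its number of vertices. It is a *minor mimicking network* if its underlying graph is a minor of $G$.

For planar networks, size $2^{O(k)}$ is sufficient [KR13] and sometimes necessary [KPZ17]. Krauthgamer and Rika [KR20] showed that the exponential growth is governed by the following parameter.

**Definition 1.2 (Terminal Face Cover).** For a network $G$ drawn in the plane, $\gamma=\gamma(G)$ is the least number of faces whose boundaries together contain $T$.

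Their main result [KR20, Corollary 4.7] is that $G$ has a minor mimicking network of size $O(\gamma2^{2\gamma}k^4)$.

**Our approach.** We use the same network as they do, obtained by contracting every edge that lies in no minimum terminal cut. The simplification is in the analysis, where we bound the number of its vertices by the dimension of a vector space.

### 1.1 Main Results and Techniques

We prove the following statements. Table 1 lists the resulting bounds.

- **Decomposition.** There are $O(2^\gamma k^2)$ edge sets, called fragments, such that every minimum terminal cutset is a disjoint union of fragments; see Theorem 3.2.
- **Main bound.** Every connected planar network has a minor mimicking network of size at most $\gamma4^\gamma(k-\gamma+1)^4\le\gamma2^{2\gamma}k^4$; see Corollary 3.4.
- **Surfaces.** On a surface of Euler genus $g$, the same proof gives size $(\gamma+g)4^{\gamma+g}(k-\gamma+1)^4$; see Corollary 3.5.

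| Graphs | Size | Reference |
|---|---|---|
| Planar | $O(k^24^k)$ | [KR13] |
| Planar | $O(k4^k)$ | [KR20] |
| Planar, face cover $\gamma$ | $O(\gamma4^\gamma k^4)$ | [KR20] |
| Planar, face cover $\gamma$ | $\gamma4^\gamma(k-\gamma+1)^4$ | Corollary 3.4 |
| Euler genus $g$, face cover $\gamma$ | $(\gamma+g)4^{\gamma+g}(k-\gamma+1)^4$ | Corollary 3.5 |

*Table 1: Upper bounds for minor mimicking networks.*

The proof compares two vector spaces. The space $B$ consists of the cutsets of terminal-free vertex sets, and $Z$ is the cycle space of a modified dual graph. Optimality of the cuts is used once, to show that two minimum cutsets never cover a nonzero member of $B$. Planarity is used once, to set up the dual graph, in which $B$ has codimension at most $\gamma-1$ in $Z$. The factor $2^\gamma$ in the number of fragments is then a count of cosets, and the factor $\gamma$ in the size is a dimension.

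**Comparison with previous techniques.** The proof in [KR20] has three stages.

1. It reduces minimum terminal cuts to *elementary* ones, whose removal leaves two components (their Section 2). We skip this stage, because an Eulerian decomposition applies to every minimum cutset directly.
2. It breaks the elementary cuts into dual paths, labels each path using crossing parities relative to a reference path, and proves that the labels are distinct and few (their Section 4.3). We replace this by counting the cosets of $B$ in $Z$.
3. It counts the vertices where two paths meet and converts this count into a count of faces (their Section 3.1 and the proof of their Corollary 4.7). We replace this by the telescoping identity (3).

### 1.2 Related Work

**Cut sparsification.** Mimicking networks were introduced in [HKNR98], with a doubly exponential bound for general graphs. For $\gamma=1$, Goranci, Henzinger and Peng [GHP20] obtain size $O(k^2)$ by a construction that need not produce a minor. Chen and Tan [CT25] and Filtser et al. [FGMPP26] build on the parity patterns of [KR20] to construct $(1+\epsilon)$-approximate sparsifiers. We know of no proof of the exact bound for general $\gamma$ other than that of [KR20].

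**Sources of the ideas.** The contraction is from [KR13], and so is Lemma 2.1, which restates their Lemma 2.2. We reprove it by the exchange argument familiar from minimum $T$-joins [Gua62]. The plan of breaking cuts at the terminal faces and then considering pairs of pieces is due to [KR20]. Dual graphs in which the terminal faces are split appear in [CW04, KR20, CT25]. The cosets of $B$ are $\mathbb Z_2$-homology classes, a standard tool for cuts in embedded graphs [CEFN23]. Identity (3) is a mod 2 version of the loop factorization in the proof of van Kampen's theorem [Hat02]. Our contribution is the dimension count that combines these ingredients.

### 1.3 Preliminaries

As in [KR20], we assume that $G$ is connected. Otherwise, treat separately each component that has terminals. Each inherits a cover by at most $\gamma$ faces, so the sizes add up to at most $\gamma4^\gamma k^4$.

We view sets as vectors over $\mathbb F_2$, so $+$ denotes symmetric difference and $\delta(W+W')=\delta(W)+\delta(W')$. In a multigraph, $\partial X$ denotes the set of vertices that have odd degree in the edge set $X$, where a loop counts twice. The map $\partial$ is linear, and its kernel is the *cycle space*. Every member of the cycle space is a disjoint union of cycles, where loops and pairs of parallel edges count as cycles.

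To break ties, number the edges and let $\tilde c(e_j):=c(e_j)+\epsilon2^j$. Take $\epsilon>0$ so small that $c(X)<c(Y)$ implies $\tilde c(X)<\tilde c(Y)$. Then distinct edge sets have distinct $\tilde c$-costs. The *minimum terminal cutset* $E_S$ is the $\tilde c$-cheapest cutset $\delta(W)$ with $W\cap T=S$. It satisfies $c(E_S)=\operatorname{mincut}_G(S)$. Finally, define

$$\hat E:=\bigcup_S E_S,\qquad B:=\{\delta(U):U\subseteq V\setminus T\}.$$

Note that $B$ is a subspace of $\mathbb F_2^E$.

## 2 Minimum Terminal Cuts in General Graphs

The two lemmas in this section do not use planarity.

**Lemma 2.1.** *For all $S,S'$, no nonempty $X\in B$ is contained in $E_S\cup E_{S'}$.*

*Proof.* Let $X=\delta(U)\neq\emptyset$ with $U\cap T=\emptyset$, and write $E_S=\delta(W)$ with $W\cap T=S$. Then $E_S+X=\delta(W+U)$ differs from $E_S$, and $(W+U)\cap T=S$. Hence $\tilde c(E_S)<\tilde c(E_S+X)$, which rearranges to

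$$\tilde c(X\cap E_S)<\tfrac12\,\tilde c(X).$$

The same holds for $E_{S'}$, so the two sets cannot cover $X$. ∎

**Lemma 2.2.** *$G$ has a minor mimicking network of size at most $k+\dim\{X\in B:X\subseteq\hat E\}$.*

*Proof.* Obtain $H$ by contracting each component of $G\setminus\hat E$ to a vertex and adding up the costs $c$ of parallel edges. Any two terminals are separated by some $E_S$, so they remain distinct. The cuts of $H$ correspond, with equal costs, to the cuts of $G$ that split no component. These include the cut with cutset $E_S$, because $E_S\subseteq \hat E$. Thus $H$ is a minor mimicking network.

It remains to count the terminal-free components $C$. Their cutsets $\delta(C)$ belong to $B$ and are contained in $\hat E$. They are also linearly independent: the sum of a nonempty subfamily is $\delta(U)$ for some $U\neq\emptyset,V$, and this is nonempty because $G$ is connected. ∎

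## 3 Mimicking Networks for Planar Graphs with Bounded $\gamma(G)$

Let $G$ be a plane network and let $\gamma=\gamma(G)$. We state three results, deduce the main bound, and then prove the three in order. The first is all that we need from the drawing.

**Lemma 3.1 (Dual Graph with Ports).** *There are a multigraph $D$ with edge set $E$ and a set $K$ of at most $2(k-\gamma)$ vertices of $D$, called ports, such that:*

*(a) every cutset $X$ of $G$ satisfies $\partial X\subseteq K$ in $D$;*

*(b) the cycle space $Z$ of $D$ contains $B$, and $\dim(Z/B)\le\gamma-1$.*

From here on, $\partial$, paths and cycles refer to $D$ unless stated otherwise.

**Theorem 3.2 (Decomposition into Fragments).** *There are edge sets $F_1,\dots,F_N$, called fragments, with*

$$N\le2^{\gamma-1}\left(1+\tbinom{|K|}{2}\right)=O(2^\gamma k^2),$$

*such that every $E_S$ is a disjoint union of fragments. Each fragment is a path or a cycle and is contained in some $E_S$.*

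**Theorem 3.3 (Cycles in the Union).** $\dim\{X\in Z:X\subseteq\hat E\}\le\gamma\binom{N+1}{2}$.

**Corollary 3.4.** *Every connected planar $k$-terminal network with $\gamma=\gamma(G)$ has a minor mimicking network of size at most $\gamma4^\gamma(k-\gamma+1)^4\le\gamma2^{2\gamma}k^4$.*

*Proof.* Since $B\subseteq Z$, Lemma 2.2 and Theorem 3.3 give size at most $k+\gamma\binom{N+1}{2}$. Put $m:=k-\gamma$. Since $|K|\le 2m$, Theorem 3.2 gives

$$N+1\le2^{\gamma-1}(2+2m^2)\le2^\gamma(m+1)^2.$$

Also $k\le\gamma(m+1)$. So each of the terms $k$ and $\gamma\binom{N+1}{2}$ is at most $\frac12\gamma4^\gamma(m+1)^4$. ∎

Since $(m+1)^4\le6\cdot4^m$ for every integer $m\ge0$, this size is never more than $6k4^k$. Thus Corollary 3.4 also implies the bound of [KR20, Corollary 3.2] for arbitrary planar networks.

### 3.1 Proof of Lemma 3.1

Let the faces $f_1,\dots,f_\gamma$ cover $T$. Partition $T$ into sets $T_1,\dots,T_\gamma$ with $T_i$ on the boundary of $f_i$. These sets are nonempty by the minimality of $\gamma$.

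Inside $f_i$, draw a path of $|T_i|-1$ new edges, called *links*, through the terminals of $T_i$ in their order of first appearance along the boundary walk. This gives a connected plane multigraph $G^+$ on the vertex set $V$, with $k-\gamma$ links. Identify each edge of $G^+$ with its dual edge. Let $D$ be the dual of $G^+$ with the links deleted, and let $K$ consist of the endpoints of the links in the dual. Then $|K|\le2(k-\gamma)$.

By planar duality (Theorem A.1), an edge set is a cutset of $G^+$ if and only if all its degrees in the dual of $G^+$ are even.

For (a), the cutset of $W$ in $G^+$ consists of $\delta(W)$ and some links. It has even dual degrees, and removing the links changes degrees only at ports.

For (b), duality says that $Z$ consists of the cutsets of $G^+$ that contain no link. These are the sets $\delta(W)$ for which every $T_i$ lies entirely inside or entirely outside $W$. In particular, $B\subseteq Z$. Given such a $W$, we may complement it so that it misses $T_1$, and then

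$$\delta(W)=\delta(W\setminus T)+\sum_{i\ge2:\ T_i\subseteq W}\delta(T_i).$$

Hence $Z$ is spanned by $B$ and the $\gamma-1$ vectors $\delta(T_2),\dots,\delta(T_\gamma)$. ∎

### 3.2 Proof of Theorem 3.2

Merge all the ports, if there are any, into one vertex. By Lemma 3.1(a), $E_S$ has even degree at every other vertex, and hence also at the merged one. So $E_S$ splits into edge-disjoint cycles of the merged graph. In $D$, each of these is a cycle or a path between two distinct ports.

Fix such a decomposition for every $S$, and let the fragments be the distinct edge sets that occur. By Lemma 2.1,

$$\text{the union of two fragments contains no nonempty member of }B.\tag{1}$$

For a fragment $F$, the set $\partial F$ is empty or a pair of ports, so it takes at most $1+\binom{|K|}2$ values. The fragments with a given value of $\partial F$ lie in one coset of $Z=\ker\partial$. By Lemma 3.1(b), this coset is a union of at most $2^{\gamma-1}$ cosets of $B$. Each coset of $B$ contains at most one fragment, because $F+F'\in B$ forces $F=F'$ by (1). The bound on $N$ follows. ∎

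**Remark.** In [KR20] it is also recorded how the pieces meet the boundaries of $f_1,\dots,f_\gamma$. We do not need this information, but it is easy to recover. Enlarge $K$ to the set of all $k$ faces of $G^+$ inside $f_1,\dots,f_\gamma$. The same proof gives at most $2^{\gamma-1}(1+\binom k2)$ fragments. Each has at most two edges on these boundaries, since such edges are incident to the merged vertex.

### 3.3 Proof of Theorem 3.3

Choose a vertex $r_i$ on each fragment $F_i$. For every unordered pair $i,j$, allowing $i=j$, define the subspace

$$Y_{ij}:=\big\{X\subseteq F_i\cup F_j:\ \partial X=\emptyset\ \text{ or }\ \partial X=\{r_i\}+\{r_j\}\big\}.$$

The restriction of $\partial$ to $Y_{ij}$ has rank at most $1$. Its kernel is a subspace of $Z$ that meets $B$ only in $\emptyset$, by (1), so it has dimension at most $\dim(Z/B)\le\gamma-1$. Therefore

$$\dim Y_{ij}\le\gamma.\tag{2}$$

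We claim that every cycle $C\subseteq\hat E$ belongs to $\sum_{i\le j}Y_{ij}$. Write $C$ as $v_1,e_1,v_2,\dots,v_\ell,e_\ell,v_1$, with indices modulo $\ell$. For each $s$, choose a fragment $F_{i(s)}$ that contains $e_s$, and let $Q_s$ be a path in $F_{i(s)}$ from $r_{i(s)}$ to $v_s$. Then

$$C=\sum_{s=1}^{\ell}\big(Q_s+\{e_s\}+Q_{s+1}\big),\tag{3}$$

because every $Q_s$ occurs twice. The $s$-th summand is the mod 2 edge set of a walk from $r_{i(s)}$ to $r_{i(s+1)}$ inside $F_{i(s)}\cup F_{i(s+1)}$. It therefore belongs to $Y_{i(s)\,i(s+1)}$, which proves the claim.

The cycles in $\hat E$ span $\{X\in Z:X\subseteq\hat E\}$, and there are $\binom{N+1}2$ spaces $Y_{ij}$. The theorem now follows from (2). ∎

### 3.4 Graphs on Surfaces

**Corollary 3.5.** *Let $G$ be a connected $k$-terminal network, cellularly embedded in a closed surface of Euler genus $g$, and let $\gamma$ be the least number of faces that cover its terminals. Then $G$ has a minor mimicking network of size at most $(\gamma+g)4^{\gamma+g}(k-\gamma+1)^4$.*

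*Proof.* The faces are discs, so we can construct $G^+$, $D$ and $K$ as in Section 3.1. By Theorem A.1, the cutsets of $G^+$ still have even dual degrees, which gives Lemma 3.1(a) and $B\subseteq Z$.

By the same theorem, the cutsets of $G^+$ that contain no link form a subspace $Z'$ of codimension at most $g$ in $Z$. The argument of Section 3.1 gives $\dim(Z'/B)\le\gamma-1$, and so $\dim(Z/B)\le\gamma+g-1$. The proofs of Theorems 3.2 and 3.3 and of Corollary 3.4 now apply with $\gamma+g$ in place of $\gamma$, keeping $m=k-\gamma$ and $|K|\le2m$. ∎

## A Planar Duality

The dual of an embedded graph has a vertex for each face and, for each edge, a dual edge joining the faces on its two sides. We include a proof of the following textbook fact. Only the planar case $g=0$ is needed for Corollary 3.4.

**Theorem A.1.** *Let a connected multigraph be cellularly embedded in a closed surface of Euler genus $g$. Its cutsets form a subspace of codimension $g$ in the cycle space of its dual. In particular, for a connected plane multigraph the two spaces coincide.*

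*Proof.* The boundary of a face is a closed walk, so it crosses any cut an even number of times. Hence every cutset has even degrees in the dual.

Suppose there are $v$ vertices, $e$ edges and $f$ faces. The graph and its dual are both connected, so the cutsets form a space of dimension $v-1$, and the dual cycle space has dimension $e-f+1$. By Euler's formula $v-e+f=2-g$, these dimensions differ by $g$. ∎
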